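\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{eig}[thm]{Properties}
\newtheorem{notas}[thm]{Notations}
\numberwithin{equation}{section}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title[Direct factors and cancellation]{Direct factors of projective varieties
and the cancellation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a projective variety over a perfect field has only finitely many
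direct factors up to isomorphism. For varieties with a rational point, we prove
that factorization is unique modulo abelian varieties. This bounds the failure
of cancellation. Given $X$, only finitely many $Y$ satisfy
$X\times Z\cong Y\times Z$ for some $Z$. A single abelian variety serves as $Z$
for all of them, and they all satisfy $X^n\cong Y^n$ for some $n\ge 1$.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $k$ be a perfect field. A \emph{variety} is a geometrically integral
projective $k$-scheme, with arbitrary singularities. The cancellation problem
asks how two varieties $X$ and $Y$ are related if
\begin{equation}\label{1.1}
X\times Z\cong Y\times Z
\end{equation}
for a third variety $Z$. Shioda \cite{Sh} shows that they need not be
isomorphic, even if all three are complex elliptic curves. Fujita \cite{Fu}
proves that they are isomorphic under a condition of Picard independence, which
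holds if the Albanese varieties of $X$ and $Z$ have no common isogeny factor.
Horst \cite{Ho} proves cancellation and unique decomposition for large classes
of compact complex varieties, and relates the exceptions to tori.
\\[.2cm]
These theorems give conditions under which cancellation holds. For abelian
varieties one also knows the extent to which it fails, since the problem is then
one on modules over an order. An abelian variety has only finitely many direct
factors up to isomorphism, and even finitely many abelian subvarieties up to
automorphism, by Lenstra, Oort and Zarhin \cite{LOZ}. Goodearl's work \cite{Go}
shows that, for abelian varieties, \eqref{1.1} implies $X^n\cong Y^n$ for some
$n$. In affine geometry there is no such finiteness: the Danielewski surfaces
$x^ny=z^2-1$, $n\ge 1$, are pairwise non-isomorphic, while their products with
the affine line are all isomorphic (see \cite{Fi}).
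\\[.2cm]
This leaves three questions for projective varieties. Can \eqref{1.1} have
infinitely many solutions $Y$ for a fixed $X$? Is every failure of cancellation
already visible with an abelian variety $Z$? What remains of unique
factorization? To our knowledge they were open, even for smooth complex
varieties, although we know of no place where they are stated as conjectures. We
answer them in all dimensions and all characteristics. The first result needs no
rational point.

\begin{thm}[See Theorem \ref{thm:finite}]\label{thm1.1}
A variety $X$ has only finitely many decompositions $X\cong Y\times Z$ up to the
action of $\Aut_k(X)$. In particular, it has only finitely many direct factors
up to isomorphism.
\end{thm}
\noindent
Let $\sM$ be the monoid, under the product, of varieties with a rational point,
in which $X$ and $Y$ are identified if $X\times A\cong Y\times A'$ for some
abelian varieties $A,A'$.

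\begin{thm}[See Theorem \ref{thm:free}]\label{thm1.2}
The commutative monoid $\sM$ is free.
\end{thm}
\noindent
We write $A(X)$ for the largest abelian variety in the automorphism group scheme
of $X$. The two theorems combine as follows.

\begin{thm}[See Theorems \ref{thm:genus} and \ref{thm:cancel}]\label{thm1.3}
Let $X$ be a variety with a rational point. Consider the varieties $Y$ which
satisfy \eqref{1.1} for some variety $Z$ with a rational point.
\begin{itemize}
\item[1)] They form finitely many isomorphism classes.
\item[2)] Each of them satisfies $X\times A(Y)\cong Y\times A(X)$.
\item[3)] There are an abelian variety $C$ and an integer $n\ge1$, depending
only on $X$, such that each of them satisfies $X\times C\cong Y\times C$ and
$X^n\cong Y^n$.
\end{itemize}
\end{thm}
\noindent
In 1) the variety $Z$ may depend on $Y$ and have any dimension. The number of
classes is unbounded already for smooth complex surfaces, and 1) is false
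without rational points (Remarks \ref{rmks}). We do not treat non-reduced or
non-projective proper schemes.
\\[.2cm]
We now describe the method. A decomposition $X=Y\times Z$ is recorded, without a
base point, by the operation $(y,z)*(y',z')=(y,z')$. This device comes from
universal algebra, where Chang, J\'onsson and Tarski \cite{CJT} use commuting
operations of this kind to obtain common refinements. Two decompositions of a
variety need not commute. Proposition \ref{prop:key} shows that the defect is a
homomorphism from the Albanese variety of $X$ to $A(X)$. Such homomorphisms also
produce automorphisms of $X$, and there are enough of those to deduce Theorem
\ref{thm1.1} from the Jordan--Zassenhaus theorem. For Theorem \ref{thm1.2} we
pass to a category in which the defects vanish. We show that idempotents split
there, and return to varieties by a non-linear form of Schanuel's lemma.

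\section{Operations on a product}

\begin{notas}
Products are taken over $k$. Identities between morphisms of varieties are
written, and checked, on $\bar k$-points.

The automorphism functor of a variety $X$ is a group scheme $\Aut_X$, locally of
finite type. Its reduced neutral component $G$ is a smooth connected algebraic
group. Abelian subvarieties of $G_{\bar k}$ are central, so there is a largest
one. It is Galois stable, hence comes from an abelian variety $A(X)\subset G$.

We denote by $B(X)$ the Albanese variety, defined by the universal morphism from
$X$ to a torsor under an abelian variety (see \cite[Appendix]{Wi}). Taking
differences gives a morphism
$$X\times X\to B(X),\quad (x,x')\mapsto [x-x'],$$
whose image generates $B(X)$. A morphism $\nu$ from $X$ to an abelian variety
$A$ has a \emph{linear part} $\nu_*\in\Hom(B(X),A)$, characterized by
$\nu(x)-\nu(x')=\nu_*[x-x']$. Homomorphisms are over $k$ unless we say
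otherwise.

By \emph{rigidity} we mean the following lemma \cite[\S4]{Mu}. A morphism of
varieties $S\times T\to V$ which is constant on $\{s\}\times T$ for one
$s\in S(\bar k)$ factors through $S$. It implies $B(X\times Z)=B(X)\times B(Z)$.
\end{notas}

\begin{eig}\label{eig}
\begin{itemize}
\item[1)] There is an integer $N\ge1$ which kills the stabilizer in
$A(X)(\bar k)$ of every point of $X(\bar k)$. In particular
$\dim A(X)\le\dim X$.
\item[2)] One has $A(X\times Z)=A(X)\times A(Z)$, and $A(C)=C$ for an abelian
variety $C$.
\item[3)] There is a homomorphism $\alpha_X:A(X)\to B(X)$ with
$[ax-x]=\alpha_X(a)$. Its kernel is finite.
\end{itemize}
\end{eig}
\begin{proof}
These facts are classical. Write $A=A(X)$.

For 1), the reduced neutral component of the stabilizer of $x$ is an abelian
variety. It acts linearly, hence trivially, on every $\sO_x/\mathfrak m_x^n$. As
$X_{\bar k}$ is integral, it acts trivially on $X_{\bar k}$, so it is zero. Thus
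the closed subscheme $\{ax=x\}$ of $A\times X$ is finite over $X$, and its
fibers have bounded cardinality.

The first part of 2) follows from Blanchard's lemma in the form
$\Aut^0_{X\times Z}=\Aut^0_X\times\Aut^0_Z$ (see \cite[\S7.2]{Br}). The second
follows from 1).

For 3), the morphism $(a,x)\mapsto[ax-x]$ vanishes for $a=0$. By rigidity it
factors through a morphism $\alpha_X$ on $A$, which preserves the origin and is
therefore a homomorphism. To study the kernel we may assume $k=\bar k$. Let $L$
be ample on $X$, let $o_x:A\to X$ be the orbit map of $x$, and fix $x_0$. The
morphism
$$X\to{\rm Pic}^0(A),\quad x\mapsto o_x^*L\otimes o_{x_0}^*L^{-1}$$
sends $ax_0$ to $t_a^*L_0\otimes L_0^{-1}$, where $L_0=o_{x_0}^*L$. So the
homomorphism $A\to{\rm Pic}^0(A)$ attached to $L_0$ factors through $\alpha_X$.
It is an isogeny, since $o_{x_0}$ is finite by 1) and hence $L_0$ is ample.
\end{proof}

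\begin{lem}\label{lem:family}
Let $T,Y$ be varieties, and let $F:T\times Y\to Y$ be a morphism such that
$F_{t_0}=F(t_0,-)$ is the identity for some $t_0\in T(\bar k)$. Then there is a
unique morphism $\nu:T\to A(Y)$ with $F(t,y)=\nu(t)\,y$.
\end{lem}
\begin{proof}
Let $L$ be ample on $Y$, and let $t\in T(\bar k)$. Then $F_t^*L$ is
algebraically equivalent to $L$. So $F_t$ contracts no curve, and is finite and
surjective. Let $K$ be the cokernel of the injection $\sO\to F_{t*}\sO$ on
$Y_{\bar k}$. For all $m$ one has
$$\chi(K\otimes L^m)=\chi(F_t^*L^m)-\chi(L^m)=0,$$
since Euler characteristics are constant in flat families. Thus $K=0$ and $F_t$
is an automorphism. By the fiberwise criterion for isomorphisms, $F$ defines a
morphism $\nu:T\to\Aut_Y$.

Over $\bar k$, its image $V$ is a complete irreducible subvariety of the reduced
neutral component, and contains the identity. The subgroup generated by $V$ is a
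finite product of copies of $V$ and $V^{-1}$ \cite[I, 2.2]{Bo}. It is complete
and connected, so it lies in $A(Y)_{\bar k}$.
\end{proof}

\begin{prop}\label{prop:key}
Let $X=Y\times Z$, and let $*:X\times X\to X$ be a morphism with $x*x=x$. Then
there are morphisms $*_Y:Y\times Y\to Y$, $*_Z:Z\times Z\to Z$ and homomorphisms
$\beta:B(Z)\to A(Y)$, $\gamma:B(Y)\to A(Z)$ such that
\begin{equation}\label{2.1}
(y,z)*(y',z')=\big(\beta[z-z']\cdot(y*_Yy'),\ \gamma[y-y']\cdot(z*_Zz')\big).
\end{equation}
\end{prop}
\begin{proof}
The endomorphisms $y\mapsto\pr_Y\big((y,z)*(y,z')\big)$ of $Y$ are parametrized
by $Z\times Z$, and equal the identity for $z=z'$. By Lemma \ref{lem:family},
they are given by a morphism $\nu:Z\times Z\to A(Y)$ which vanishes on the
diagonal. Let $\beta$ be the restriction of $\nu_*$ to the first factor $B(Z)$.
Then $\nu(z,z')=\nu(z,z')-\nu(z',z')=\beta[z-z']$.

Now consider the morphism $(Y\times Y)\times(Z\times Z)\to Y$ given by
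$$(y,y',z,z')\mapsto(-\beta[z-z'])\cdot\pr_Y\big((y,z)*(y',z')\big).$$
For $y'=y$ it is constant in $(z,z')$, with value $y$. By rigidity it factors
through a morphism $*_Y$ on $Y\times Y$. The second coordinate is treated in the
same way.
\end{proof}

\begin{defn}
A \emph{decomposition} of $X$ is an isomorphism $X\cong Y\times Z$, taken up to
isomorphisms of the two factors. Its \emph{operation} is
$(y,z)*(y',z')=(y,z')$. It satisfies
\begin{equation}\label{2.2}
x*x=x,\qquad (x_1*x_2)*(x_3*x_4)=x_1*x_4.
\end{equation}
\end{defn}
\noindent
Recall that an idempotent $\varepsilon$ of an object $X$ of a category
\emph{splits through} $X_1$ if $\varepsilon=ir$ with $r:X\to X_1$, $i:X_1\to X$
and $ri={\rm Id}$. The object $X_1$ is then unique up to isomorphism. The next
lemma is formal (compare \cite{CJT}).

\begin{lem}\label{lem:band}
\begin{itemize}
\item[1)] In a category with finite products, let $X$ be an object with a point
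$x_0$ and an operation $*$ satisfying \eqref{2.2}. Then
$\varepsilon_1(x)=x*x_0$ and $\varepsilon_2(x)=x_0*x$ are idempotent. If they
split through $X_1$ and $X_2$, then $X\cong X_1\times X_2$, and $*$ is the
operation of this product.
\item[2)] The decompositions of a variety $X$ correspond bijectively to the
morphisms $*:X\times X\to X$ which satisfy \eqref{2.2}.
\end{itemize}
\end{lem}
\begin{proof}
From \eqref{2.2} one gets
$$\varepsilon_1(x*x')=\varepsilon_1(x),\quad
\varepsilon_2(x*x')=\varepsilon_2(x'),\quad
\varepsilon_1(x)*\varepsilon_2(x')=x*x'.$$
So the $\varepsilon_j$ are idempotent. If $\varepsilon_j=i_jr_j$ are splittings,
the same identities show that $(r_1,r_2)$ and $(u,v)\mapsto i_1(u)*i_2(v)$ are
inverse to each other, and identify $*$ with the operation of the product. This
gives 1).

An idempotent endomorphism of a variety splits through its image. So over a
finite Galois extension of $k$ over which $X$ has a point $x_0$, an operation
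satisfying \eqref{2.2} comes from a decomposition. In any decomposition with
operation $*$, the two projections are the retractions in splittings of
$\varepsilon_1$ and $\varepsilon_2$. They are thus determined by $*$ up to
unique isomorphism. Hence the two factors, which are projective, descend to $k$
together with the projections. This gives 2).
\end{proof}

\section{Finiteness of decompositions}

\begin{notas}
We fix a variety $X$, which need not have a rational point, and write
$A,B,\alpha$ for $A(X),B(X),\alpha_X$. The \emph{idempotent} of a decomposition
$X=Y\times Z$ is the projector $e\in\End(B)$ onto $B(Y)$ along $B(Z)$. If $e_A$
is the corresponding projector of $A=A(Y)\times A(Z)$, then
$e\alpha=\alpha e_A$. We set
$$\Lambda=\{\alpha\lambda\mid\lambda\in\Hom(B,A)\}\subset\End(B).$$
Let $R\subset\End(B)$ be the subring generated by $\Lambda$ and by the
idempotents of all decompositions. It is a free $\Z$-module of finite rank. The
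relation $e\alpha=\alpha e_A$ shows that $\Lambda$ is a two-sided ideal of $R$.
By Properties \ref{eig}, 3), $\alpha\lambda=0$ implies $\lambda=0$.
\end{notas}

\begin{lem}\label{lem:commute}
Let $X=Y\times Z$ be a decomposition with idempotent $e$. Let $*$ be the
operation of a second decomposition, with idempotent $e'$.
\begin{itemize}
\item[1)] One has $ee'-e'e\in\Lambda$.
\item[2)] If $ee'=e'e$, then $*$ is the product of the operations of a
decomposition of $Y$ and a decomposition of $Z$.
\item[3)] A set of decompositions of $X$ whose idempotents commute pairwise has
at most $2^{\dim X}$ elements.
\end{itemize}
\end{lem}
\begin{proof}
One has $e'[x-x']=[x*x''-x'*x'']$ for all $x,x',x''$. By \eqref{2.1}, the
off-diagonal blocks of $e'$ on $B(Y)\times B(Z)$ are therefore $\alpha_Y\beta$
and $\alpha_Z\gamma$. So $ee'(1-e)$ and $(1-e)e'e$ lie in $\Lambda$. Their
difference is $ee'-e'e$, which gives 1).

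If $e$ and $e'$ commute, both blocks vanish, so $\beta=\gamma=0$. Then $*$ is
the product of $*_Y$ and $*_Z$. These inherit \eqref{2.2}, and 2) follows from
Lemma \ref{lem:band}.

We prove 3) by induction on $\dim X$. It is clear if in every member of the set
one factor is a point. Otherwise choose a member $X=Y\times Z$ with both factors
of positive dimension. By 2), each member is determined by a decomposition of
$Y$ and one of $Z$. Their idempotents are the diagonal blocks of the given ones,
so they commute pairwise. The set thus has at most $2^{\dim Y}2^{\dim Z}$
elements.
\end{proof}

\begin{lem}\label{lem:units}
There is a subgroup $U\subset R^\times$ of finite index, each element of which
is induced by a $k$-automorphism of $X$.
\end{lem}
\begin{proof}
Choose a closed point of $X$, with geometric points $x_1,\dots,x_d$. Let $U$ be
the kernel of $R^\times\to(R/d\Lambda)^\times$.

By Lemma \ref{lem:commute}, 1), the ring $R/\Lambda$ is generated by commuting
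idempotents. Finitely many suffice, since it is a finitely generated
$\Z$-module. So it is a quotient of the ring $\Z^r$ for some $r$, and has
finitely many units. As $\Lambda/d\Lambda$ is finite, $R/d\Lambda$ has finitely
many units as well. Thus $U$ has finite index.

For a morphism $\nu:X\to A$, define an endomorphism of $X$ by
$$\sigma_\nu(x)=\nu(x)\,x.$$
It induces $1+\alpha\nu_*$ on $B$, and $\sigma_\nu\sigma_{\nu'}=\sigma_{\nu''}$
with $\nu''=\nu\circ\sigma_{\nu'}+\nu'$. For $\lambda\in\Hom(B,A)$, the morphism
$x\mapsto\sum_i\lambda[x-x_i]$ is Galois invariant. So it is defined over $k$,
and its linear part is $d\lambda$. Hence every element of $1+d\Lambda$ is
induced by some $\sigma_\nu$.

Given $u\in U$, choose $\sigma_\nu$ and $\sigma_{\nu'}$ inducing $u$ and
$u^{-1}$. Their composite, in either order, has the form $\sigma_{\nu''}$ with
$\alpha\nu''_*=0$. Then $\nu''$ is constant, so $\sigma_{\nu''}$ is an
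automorphism. Therefore $\sigma_\nu$ is an automorphism.
\end{proof}

\begin{thm}\label{thm:finite}
The group $\Aut_k(X)$ has finitely many orbits on the set of decompositions of
$X$.
\end{thm}
\begin{proof}
We first recall why $R$ has finitely many conjugacy classes of idempotents. Let
$J$ be the intersection of $R$ with the radical of $R\otimes\Q$. It is
nilpotent, and $R/J$ is an order in a semi-simple $\Q$-algebra. The
Jordan--Zassenhaus theorem \cite[Theorem 26.4]{Re} says that such an order has
finitely many isomorphism classes of lattices of bounded rank. Finitely
generated projective $R$-modules which are isomorphic modulo $J$ are isomorphic.
So the pairs $(eR,(1-e)R)$, with $e$ idempotent, fall into finitely many
isomorphism classes. Finally, an isomorphism between two such pairs is an
automorphism of the right module $R$. It is left multiplication by a unit, which
conjugates the two idempotents.

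Since $U$ has finite index, there is a finite set $E$ of idempotents which meets
every $U$-conjugacy class of idempotents of $R$. An automorphism of $X$ inducing
$u$ transforms a decomposition with idempotent $e$ into one with idempotent
$ueu^{-1}$. By Lemma \ref{lem:units}, every orbit thus contains a decomposition
whose idempotent lies in $E$. By Lemma \ref{lem:commute}, 3), each element of
$E$ is the idempotent of at most $2^{\dim X}$ decompositions.
\end{proof}

\section{Varieties modulo abelian varieties}
\noindent
In this section varieties carry a rational base point, and abelian varieties are
pointed by their origin.

\begin{defn}\label{defn:Q}
An \emph{object} $(X,A)$ is a pointed variety $X$ with an action of an abelian
variety $A$, such that the stabilizers in $A(\bar k)$ of all points of
$X(\bar k)$ are killed by one positive integer. The action need not be faithful,
and $A$ need not be $A(X)$.

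A \emph{map} $(X,A)\to(Y,A')$ is a pointed morphism $f:X\to Y$ for which there
is a homomorphism $\bar f:A\to A'$ with $f(ax)=\bar f(a)f(x)$. Two maps $f,f'$
are \emph{equivalent} if $f'(x)=\nu(x)f(x)$ for a pointed morphism
$\nu:X\to A'$. We then write $f'=\nu\cdot f$.
\end{defn}

\begin{eig}\label{eig:Q}
\begin{itemize}
\item[1)] Let $(X,A)$ be an object, and let $c:T\to A$ be a pointed morphism
from a variety. If each value of $c$ fixes some point of $X(\bar k)$, then
$c=0$. In particular, $\bar f$ is determined by $f$.
\item[2)] Every pointed morphism $\nu:X\to A'$ to an abelian variety is a map
$(X,A)\to(A',A')$. Hence $\nu\cdot f$ is a map whenever $f:(X,A)\to(Y,A')$ is.
\item[3)] Objects and equivalence classes of maps form a category $\sQ$ with
finite products, given by $(X\times Y,A\times A')$. Each object $(A,A)$ is
isomorphic to the point.
\end{itemize}
\end{eig}
\begin{proof}
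In 1) the image of $c$ is finite and connected. For 2), rigidity shows that
$\nu(ax)-\nu(x)$ depends on $a$ only, and it is then a homomorphism. For 3),
equivalence is compatible with composition, since
$$g\circ(\nu\cdot f)=(\bar g\nu)\cdot(gf),\qquad
(\mu\cdot g)\circ f=(\mu f)\cdot(gf).$$
Maps to $X\times Y$, and equivalences between them, are given coordinate by
coordinate. Finally, the identity of $(A,A)$ is equivalent to the constant map,
with $\nu={\rm Id}$.
\end{proof}
\noindent
The next statement is modelled on Schanuel's lemma, with abelian varieties in
the place of projective modules.

\begin{prop}\label{prop:schanuel}
If $(X,A)$ and $(Y,A')$ are isomorphic in $\sQ$, then the varieties $X\times A'$
and $Y\times A$ are isomorphic.
\end{prop}
\begin{proof}
Choose maps $f:X\to Y$ and $g:Y\to X$ with $gf(x)=\lambda(x)x$ and
$fg(y)=\mu(y)y$, where $\lambda,\mu$ are pointed. Define pointed morphisms
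\begin{align*}
F&:X\times A'\to Y\times A, & F(x,b)&=\big(b\,f(x),\ \bar g(b)+\lambda(x)\big),\\
G&:Y\times A\to X\times A', & G(y,a)&=\big((-a)\,g(y),\ \bar f(a)-\mu(y)\big).
\end{align*}

Let $(y,a)=F(x,b)$. Then $g(y)=ax$, so the first coordinate of $G(y,a)$ is $x$.
Moreover
$$\mu(y)y=fg(y)=\bar f(a)f(x)=(\bar f(a)-b)\,y.$$
So $\bar f(a)-\mu(y)-b$ fixes $y$. It is a pointed morphism in $(x,b)$, hence
vanishes by Properties \ref{eig:Q}, 1). Thus $GF={\rm Id}$.

Now let $(x,b)=G(y,a)$. Then $f(x)=(\mu(y)-\bar f(a))y$, that is $b\,f(x)=y$.
Applying $g$, we get $(\bar g(b)+\lambda(x))x=g(y)=ax$. The same property gives
$\bar g(b)+\lambda(x)=a$. Thus $FG={\rm Id}$.
\end{proof}

\begin{prop}\label{prop:split}
Every idempotent in $\sQ$ splits.
\end{prop}
\begin{proof}
Let $\varepsilon$ be a map from $(X,A)$ to itself with
$\varepsilon=\kappa\cdot\varepsilon^2$, for a pointed morphism $\kappa:X\to A$.
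On the product object $\tilde X=(X\times A,A\times A)$, define
$$E(x,a)=\big(a\,\varepsilon(x),\ \kappa(x)+a-\bar\varepsilon(a)\big).$$
This is a map, by Properties \ref{eig:Q}, 2). We claim that $E^2=E$ as morphisms
of varieties.

If $(y,b)=E(x,a)$, then $\varepsilon(y)=\bar\varepsilon(a)\varepsilon^2(x)$, and
so
\begin{equation}\label{4.1}
b\,\varepsilon(y)=(\kappa(x)+a)\,\varepsilon^2(x)=a\,\varepsilon(x)=y.
\end{equation}
Thus $E(y,b)=(y,b')$ for some $b'$. This point is again a value of $E$, so
\eqref{4.1} also gives $b'\varepsilon(y)=y$. Hence $b'-b$ fixes
$\varepsilon(y)$. It is a pointed morphism in $(x,a)$, so $b'=b$ by Properties
\ref{eig:Q}, 1). This proves the claim.

By uniqueness, the homomorphism $\bar E$ is idempotent too. Let $X_1$ be the
image of $E$, and let $A_1$ be the image of $\bar E$. Then $X_1$ is a pointed
variety. It is stable under $A_1$, because $\bar E(c)E(w)=E(cw)$. So $(X_1,A_1)$
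is an object, and $E$ splits through it by the inclusion and by $E$ itself.

The projection $p:\tilde X\to(X,A)$ is an isomorphism in $\sQ$, by Properties
\ref{eig:Q}, 3). As $pE$ is equivalent to $\varepsilon p$, the idempotent
$\varepsilon$ splits through $(X_1,A_1)$ as well.
\end{proof}
\noindent
We write $[X]$ for the class of $X$ in the monoid $\sM$ of the introduction. By
Proposition \ref{prop:schanuel}, the varieties underlying isomorphic objects of
$\sQ$ have the same class.

\begin{prop}\label{prop:refine}
If $x_1x_2=y_1y_2$ in $\sM$, then there are $w_{ij}\in\sM$ with
$x_i=w_{i1}w_{i2}$ and $y_j=w_{1j}w_{2j}$.
\end{prop}
\begin{proof}
After multiplying representatives by abelian varieties, we have one variety with
two decompositions
$$W=X_1\times X_2=Y_1\times Y_2,\qquad [X_i]=x_i,\quad [Y_j]=y_j.$$
Choose $w_0\in W(k)$, and point the four factors by its images. We regard each
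of these five varieties $V$ as the object $(V,A(V))$. By Properties \ref{eig},
2), both decompositions are products in $\sQ$.

Let $*$ be the operation of the second decomposition. It is a map
$W\times W\to W$. Apply Proposition \ref{prop:key} to $*$ and to the first
decomposition. The translations in \eqref{2.1} form a pointed morphism
$W\times W\to A(W)$. So $*$ is equivalent to a product $*_1\times *_2$, where
$*_i$ is an operation on $X_i$. This product is a map by Properties \ref{eig:Q},
2), hence so is each $*_i$. Restricting \eqref{2.2} to the slice $X_i$ through
$w_0$ and projecting to $X_i$, we see that $*_i$ satisfies \eqref{2.2} in $\sQ$.

Let $\varepsilon_{i1},\varepsilon_{i2}$ be the two idempotents of $X_i$ attached
to $*_i$ in Lemma \ref{lem:band}, 1). By Proposition \ref{prop:split},
$\varepsilon_{ij}$ splits through an object $W_{ij}$. The lemma gives
$X_i\cong W_{i1}\times W_{i2}$ in $\sQ$.

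On the other hand, the $j$-th idempotent of $W$ attached to $*$ splits through
$Y_j$. In $\sQ$ it equals $\varepsilon_{1j}\times\varepsilon_{2j}$, which splits
through $W_{1j}\times W_{2j}$. Hence $Y_j\cong W_{1j}\times W_{2j}$ in $\sQ$. We
take $w_{ij}=[W_{ij}]$.
\end{proof}

\begin{thm}\label{thm:free}
The commutative monoid $\sM$ is free on its irreducible elements, that is, on
the elements $\ne1$ which are not products of two elements $\ne 1$.
\end{thm}
\begin{proof}
Set $\delta(X)=\dim X-\dim A(X)$. By Properties \ref{eig}, $\delta$ is
non-negative, additive on products, and zero on abelian varieties. So it is
defined on $\sM$. If $\delta(X)=0$, the orbit map $A(X)\to X$ of a rational
point is surjective. As $X$ is geometrically reduced, it is then the quotient of
$A(X)$ by the stabilizer scheme, so it is an abelian variety. Thus $\delta(x)>0$
for $x\ne1$. By induction on $\delta$, every element is a product of irreducible
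ones.

Suppose that $p_1\cdots p_r=q_1\cdots q_s$ with irreducible factors. Repeated
use of Proposition \ref{prop:refine} gives an $r\times s$ matrix $(w_{ij})$ with
row products $p_i$ and column products $q_j$. A non-empty product of elements
$\ne1$ has $\delta>0$, so it is $\ne 1$. Hence each row and each column has
exactly one entry $\ne1$. These entries give a bijection between the two
families of factors, under which corresponding factors are equal.
\end{proof}

\section{Applications to cancellation}
\noindent
In Theorems \ref{thm:genus} and \ref{thm:cancel}, all varieties are assumed to
have a rational point. We start with an argument familiar from the genus theory
of lattices (compare \cite[\S27]{Re}).

\begin{lem}\label{lem:abelian}
Let $A,A',C$ be abelian varieties with $A^n\times C\cong (A')^n\times C$ for
some $n\ge1$. Then $A'$ is a direct factor of $A^2$.
\end{lem}
\begin{proof}
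Set $D=A\times A'\times C$ and fix $N\ge1$. The functor $\Hom(D,-)/N$ takes
values in finite modules over the finite ring $\End(D)/N$. By the Krull--Schmidt
theorem, its values on $A$ and $A'$ are isomorphic. As $A$ and $A'$ are direct
factors of $D$, this yields $f_N:A\to A'$ and $g_N:A'\to A$ with
$$f_Ng_N=1+Nu_N,\qquad u_N\in\End(A').$$

The endomorphism $1+2u_2$ is an isogeny. Indeed, let $i:A_0\to A'$ be the
inclusion of an abelian subvariety of its kernel. Then $i=(-2u_2)^mi$ for all
$m$. As $\Hom(A_0,A')$ is free of finite rank, $i=0$.

So there are $h\in\End(A')$ and $N\ge1$ with $f_2g_2h=N$. Then
$$f_Ng_N-f_2g_2hu_N=1,$$
which factors the identity of $A'$ through $A^2$.
\end{proof}

\begin{thm}\label{thm:genus}
Suppose that $X^n\times Z\cong Y^n\times Z$ for some variety $Z$ and some
$n\ge 1$. Then
$$X\times A(Y)\cong Y\times A(X),$$
and $Y$ is a direct factor of $X\times A(X)^2$. For a given $X$, only finitely
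many $Y$ occur up to isomorphism, as $Z$ and $n$ vary.
\end{thm}
\begin{proof}
Theorem \ref{thm:free} gives $[X]=[Y]$. So $X\times A_1\cong Y\times A_2$ for
abelian varieties $A_1,A_2$. After a translation of $A_2$, we can choose base
points for which this isomorphism is pointed. By Properties \ref{eig}, 2) and
\ref{eig:Q}, 3), it yields $(X,A(X))\cong(Y,A(Y))$ in $\sQ$. Proposition
\ref{prop:schanuel} now gives the first assertion.

Applying $A(-)$ to the hypothesis, we get
$$A(X)^n\times A(Z)\cong A(Y)^n\times A(Z).$$
By Lemma \ref{lem:abelian}, $A(X)^2\cong A(Y)\times A''$ for an abelian variety
$A''$. Thus
$$X\times A(X)^2\cong X\times A(Y)\times A''\cong Y\times A(X)\times A''.$$
The left hand side depends on $X$ only, and we apply Theorem \ref{thm:finite} to
it.
\end{proof}

\begin{thm}\label{thm:cancel}
For each variety $X$, there are an abelian variety $C$ and an integer $n\ge1$
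with the following properties. If $X\times Z\cong Y\times Z$ for some varieties
$Y,Z$, then
\begin{itemize}
\item[1)] $X\times C\cong Y\times C$,
\item[2)] $X^n\cong Y^n$.
\end{itemize}
\end{thm}
\begin{proof}
By Theorem \ref{thm:genus}, only finitely many $Y$ occur. It is enough to find
$C$ and $n$ for each of them, and then to take the products.

For 1), set $C=A(X)\times A(Z)$. It is isomorphic to $A(Y)\times A(Z)$, so
Theorem \ref{thm:genus} gives
$$X\times C\cong X\times A(Y)\times A(Z)\cong Y\times A(X)\times A(Z)
=Y\times C.$$

For 2) we use Goodearl's power-substitution theorem \cite{Go}, which reads as
follows. Let $S$ be a subring of a finite dimensional $\Q$-algebra, and let
$s,t,b\in S$ satisfy $st+b=1$. Then there are $n\ge1$ and $Q\in M_n(S)$ such
that $sI_n+bQ$ is invertible in $M_n(S)$. We adapt his deduction of power
cancellation for modules.

Let $p:X\times C\to C$ be the composite of an isomorphism as in 1) with the
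projection $Y\times C\to C$. Write $p(x,c)=\pi(x)+s(c)$, with a morphism
$\pi:X\to C$ and $s\in\End(C)$. The action of $C$ by translations on
$Y\times C$ corresponds to a homomorphism
$$(j,t):C\to A(X\times C)=A(X)\times C.$$
As $p$ is equivariant for it, $st+b=1$ with $b=\pi_*\alpha_Xj$. Choose $n$ and
$Q$ as above for $S=\End(C)$, so that $u=sI_n+bQ$ is an automorphism of $C^n$.

We denote the $n$-fold products of $p,\pi,j$ by the same letters. Define an
automorphism of $X^n\times C^n$ by $\tau(x,c)=(jQ(c)\cdot x,\ c)$. Then
$$p\tau(x,c)=\pi(x)+bQ(c)+s(c)=\pi(x)+u(c).$$
The fiber of $p\tau$ over $0$ is the graph of $-u^{-1}\pi$, so it is isomorphic
to $X^n$. The fiber of $p$ over $0$ is isomorphic to $Y^n$, and $\tau$
identifies the two fibers.
\end{proof}

\begin{rmks}\label{rmks}
\begin{itemize}
\item[1)] If $A(X)=0$, then $A(Y)=0$ in Theorem \ref{thm:genus} for reasons of
dimension, and so $X\cong Y$. Over $\C$, cancellation statements of this kind go
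back to Horst \cite{Ho}.

\item[2)] The number of solutions $Y$ of \eqref{1.1} is not bounded in terms of
$\dim X$. Let $k=\C$ and $m\ge3$. Choose a curve $D$ of genus $\ge2$ whose
automorphism group is cyclic of order $m$ \cite{Gr}, with generator $\sigma$.
Choose an elliptic curve $E$ with $\End(E)=\Z$ which is not an isogeny factor of
the Jacobian of $D$, and a point $P\in E$ of order $m$. For
$a\in(\Z/m)^\times$, set
$$X_a=(E\times D)/\langle(t_{aP},\sigma)\rangle.$$
A matrix in ${\rm SL}_2(\Z)$ congruent to ${\rm diag}(a,a^{-1})$ modulo $m$
sends $(P,0)\in E^2$ to $(aP,0)$. Hence $X_1\times E\cong X_a\times E$.

On the other hand $A(X_a)=E$, since $X_a$ is not an abelian surface. The fibers
of $X_a\to E/\langle P\rangle$ are copies of $D$, on which $t_{aP}$ acts as
$\sigma^{-1}$. An isomorphism $X_a\to X_b$ preserves these fibers, by the choice
of $E$, and is equivariant for $E$ up to sign. As $\Aut(D)$ is commutative, this
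forces $b=\pm a$. So one obtains $\varphi(m)/2$ distinct smooth surfaces.

\item[3)] Rational points are not needed in Theorem \ref{thm:finite}, but they
are needed in Theorem \ref{thm:genus}. Let $E$ be an elliptic curve over $\Q$.
Every $E$-torsor $Y$ satisfies $E\times Y\cong Y\times Y$. As $H^1(\Q,E)$ is
infinite, these curves $Y$ form infinitely many isomorphism classes.
\end{itemize}
\end{rmks}

\begin{thebibliography}{99}
\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, second edition, Graduate
Texts in Mathematics 126, Springer, 1991.
\bibitem{Br} M. Brion, Some structure theorems for algebraic groups, in
\emph{Algebraic groups: structure and actions}, Proc. Sympos. Pure Math. 94,
Amer. Math. Soc., 2017, 53--126.
\bibitem{CJT} C. C. Chang, B. J\'onsson, A. Tarski, Refinement properties for
relational structures, Fund. Math. 55 (1964), 249--281.
\bibitem{Fi} K.-H. Fieseler, On complex affine surfaces with $\C^+$-action,
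Comment. Math. Helv. 69 (1994), 5--27.
\bibitem{Fu} T. Fujita, Cancellation problem of complete varieties, Invent.
Math. 64 (1981), 119--121.
\bibitem{Go} K. R. Goodearl, Power-cancellation of groups and modules, Pacific
J. Math. 64 (1976), 387--411.
\bibitem{Gr} L. Greenberg, Maximal groups and signatures, in
\emph{Discontinuous groups and Riemann surfaces}, Ann. of Math. Studies 79,
Princeton Univ. Press, 1974, 207--226.
\bibitem{Ho} C. Horst, Decomposition of compact complex varieties and the
cancellation problem, Math. Ann. 271 (1985), 467--477.
\bibitem{LOZ} H. W. Lenstra, F. Oort, Yu. G. Zarhin, Abelian subvarieties,
J. Algebra 180 (1996), 513--516.
\bibitem{Mu} D. Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.
\bibitem{Re} I. Reiner, \emph{Maximal orders}, Academic Press, 1975.
\bibitem{Sh} T. Shioda, Some remarks on abelian varieties, J. Fac. Sci. Univ.
Tokyo Sect. IA Math. 24 (1977), 11--21.
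\bibitem{Wi} O. Wittenberg, On Albanese torsors and the elementary obstruction,
Math. Ann. 340 (2008), 805--838.
\end{thebibliography}

\end{document}
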